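# Inadmissibility of rank-based inference in proportional hazards and nonparanormal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the data are an unknown monotone transformation of a parametric sample, inference is usually based on ranks. The ranks are asymptotically efficient, and since Cox (1972) they have been regarded as carrying all the information that can be used without knowing the transformation. In this paper we ask whether this is true in finite samples. We show that it is true in the minimax sense and false in the sense of admissibility. In the two-arm proportional hazards model with large arms, the one-sided log-rank test is dominated by a test of the same size that has strictly greater power at every alternative hazard ratio and every baseline hazard. No other rank-based procedure repairs this defect. With $N$ subjects, the smallest log hazard ratio that an admissible rank test can detect is of exact order $1/\log N$, and every rank estimator that converges uniformly at a faster rate is inadmissible under squared error. We also prove that the one-sided normal scores and Spearman tests are inadmissible in the nonparanormal model. The dominating procedures use only one further statistic, the rank of a fixed constant among the observations.

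## 1. Introduction.

Models with an unknown monotone transformation are among the most widely used semiparametric models. They assume that the observations would follow a parametric law if they were measured on the right scale, and they leave that scale unspecified. The proportional hazards model of survival analysis and the nonparanormal model of graphical modeling are the leading examples. In both, the law of the ranks is free of the transformation, and the standard procedures depend on the data only through the ranks.

The claim that nothing usable is lost in this way has a long history. Cox (1972) argued that the intervals between failures say nothing about the regression coefficient when the baseline hazard is arbitrary. Kalbfleisch and Prentice (1973) showed that the ranks are sufficient in the invariance sense of Barnard (1963), and Hoff (2007) did the same for copula models. The log-rank and normal scores tests are locally most powerful among rank tests [Savage (1956), Hájek and Šidák (1967), Peto and Peto (1972)]. Asymptotic efficiency was studied for the Cox model by Efron (1977), Oakes (1977) and Begun et al. (1983). For Gaussian copulas it was studied by Klaassen and Wellner (1997), Hoff, Niu and Wellner (2014) and Segers, van den Akker and Werker (2014).

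These results either assume invariance or let the sample size grow. They leave open whether, at a fixed sample size, some other procedure is better for every parameter value and every transformation. To our knowledge this question has not been answered in either of the following models.

*The proportional hazards model*: $m$ control subjects have cumulative hazard $\Lambda$ and $n$ treated subjects have cumulative hazard $\theta\Lambda$, where $\theta=e^{-\beta}$ and $\Lambda$ is an unknown increasing bijection of $[0,\infty)$. The $N=m+n$ lifetimes are independent and are observed up to a common time $\tau\in(0,\infty]$.

*The nonparanormal model* [Liu, Lafferty and Wasserman (2009)]: we observe $N$ independent copies of $(X_1,X_2)$, where $(f_1(X_1),f_2(X_2))$ is standard bivariate normal with correlation $\rho$, and $f_1,f_2$ are unknown increasing bijections of $\mathbb R$.

We use the classical invariance of ranks, on which Xue and Zou (2012) likewise built their graphical model estimators; see also Liu et al. (2012). The observed ranks are the ranks of the transformed "oracle" data, so one can calculate on the oracle scale and never estimate the transformation. We apply this idea after adding a fixed constant $c$ to the sample. The rank of $c$ is again an oracle quantity, and the unknown function enters its law only through its value at $c$ (and at $\tau$, under censoring). The gap between observations that contains $c$ tends to be longer than its neighbors, as in the inspection paradox. We prove an inequality of this kind that holds for every transformation and is strong enough to reverse the order in which the rank likelihood places two outcomes.

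Section 2 describes the resulting procedures. In Section 3 we show that an admissible rank test in the proportional hazards model must typically ignore the order of all but the last few failures, and we determine exactly what such tests can detect. We then treat the nonparanormal model and prove that rank procedures are nevertheless minimax. Section 4 gives exact values for a small example and Section 5 discusses the scope of the results. All proofs are in the Appendix.

The closest earlier work is that of Brown (1988) and Yu (1989), who used a fixed point on the line to improve invariant estimators of a distribution function. There the target is the unknown function itself, whereas here it is an invariant Euclidean parameter. Eplett (1981) showed that linear rank tests can be improved by other rank tests in Bahadur efficiency, which is an asymptotic comparison over nonparametric alternatives. Our minimax theorem adapts to continuous data a Ramsey argument of Moran, Snir and Manber (1985); see Pestov (1998) and Gravin, Sun and Tang (2022) for related results. The main contribution of this paper is the inadmissibility theory.

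## 2. Methodology.

We begin with notation for the proportional hazards model. Label controls by $0$ and treated subjects by $1$. The rank data form a word $W=W_1\cdots W_D$, which lists the labels of the observed failures in time order. If $\tau=\infty$, then $D=N$. Juxtaposition of words means concatenation and powers mean repetition. A *raise* replaces an adjacent pair $10$ by $01$, so that a treated subject fails later. A *lowering* replaces $01$ by $10$.

We test $\beta\le0$ against $\beta>0$. A test is *admissible* if no other test has error probabilities that are nowhere larger and somewhere smaller. It is *uniformly improvable* if another test has, for every $\Lambda$, the same rejection probability at $\beta=0$, a strictly larger one at every $\beta>0$ and a strictly smaller one at every $\beta<0$. Estimators of $\beta$ are real valued and are compared by mean squared error. An estimator is uniformly improvable if another has strictly smaller risk at every $(\beta,\Lambda)$. A uniformly improvable procedure is inadmissible.

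### 2.1. The rank-based procedures.

A rank procedure is a function of $W$. An oracle who knew $\Lambda$ could transform each lifetime $X$ to $Z=\Lambda(X)$, which is exponential with rate $1$ or $\theta$. The oracle data have the same word as the observed data. For $\tau=\infty$ this gives the partial likelihood
$$
P_\beta(w)=m!\,n!\,\theta^n\prod_{j=0}^{N-1}\lambda_j^{-1},\qquad \lambda_j=\sum_{i>j}\theta^{w_i}. \tag{1}
$$
The log-rank statistic is
$$
U(w)=\sum_{j\le D}\Big(\frac{n_j}{N-j+1}-w_j\Big),
$$
where $n_j$ is the number of treated subjects at risk just before the $j$th failure. The one-sided log-rank test rejects when $U>z\sqrt V$. Here $z$ is fixed and $V=V(W)\le N$ is a variance estimate, such as the hypergeometric or the permutation variance. The log partial likelihood is concave in $\beta$ with derivative $U$ at zero, so Cox's estimator has the sign of $U$.

### 2.2. The proposed landmark procedures.

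Fix any $c\in(0,\tau)$, called the *landmark*, and let $K$ be the number of failures up to time $c$. Suppose that two words $u,v$ and an index $k$ have the following property:
$$
P_{\beta,\Lambda}(W=u,K=k)-P_{\beta,\Lambda}(W=v,K=k)\ \text{ has the sign of }\beta\text{ for all }(\beta,\Lambda). \tag{2}
$$
In particular the difference vanishes at $\beta=0$. Write $J=I\{W=u,K=k\}-I\{W=v,K=k\}$.

- *The landmark test.* If a rank test has $\varphi(v)>\varphi(u)$, put $\tilde\varphi=\varphi+\{\varphi(v)-\varphi(u)\}J$. This exchanges the decisions at $u$ and $v$ when $K=k$. By (2) it improves $\varphi$ uniformly.

- *The landmark estimator.* If a rank estimator has $\delta(v)>0>\delta(u)$, put $\tilde\delta=\delta+\varepsilon J$ with $\varepsilon=\min\{\delta(v),-\delta(u)\}$. Let $p_u,p_v$ be the two probabilities in (2). The risk changes by
$$
\varepsilon\{2\delta(u)+\varepsilon\}p_u+\varepsilon\{\varepsilon-2\delta(v)\}p_v-2\varepsilon\beta(p_u-p_v)<0. \tag{3}
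$$

We obtain pairs satisfying (2) as follows. Let $d,h\ge1$ and $q=d(d+1)/2$. Write $v=\mathbf a\mathbf x\mathbf b$, where $\mathbf x$ has at most $h$ letters of each kind and $\mathbf b$ has at least $(q-1)h$ of each kind. Suppose that positions $k-d+1,\dots,k+d$ lie in $\mathbf x$ and read $1^d0^d$. A *move of order $d$ at $k$* does three things:

1. It replaces these $2d$ letters by $0^d1^d$.
2. It makes at most $q$ lowerings to their left, each inside $\mathbf a$ or inside $\mathbf x$.
3. It makes at most $q-1$ lowerings to their right, inside $\mathbf x$.

A single raise is a move of order one. The first operation amounts to $d^2$ raises, while the other two allow $d^2+d-1$ lowerings. Hence a move of order $d\ge2$ can make the treated subjects fail earlier on balance.

### 2.3. No information between failures?

A small example shows the effect. Let $m=n=35$ and $\tau=\infty$, and let $\mathbf b$ be any word with 28 letters of each kind. Consider
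$$
v=01\,01\,01\,11\,|\,00\,01\,01\ \mathbf b,\qquad u=10\,10\,10\,00\,|\,11\,10\,10\ \mathbf b, \tag{4}
$$
where the bar marks $k=8$. This is a move of order two, with four raises and five lowerings.

Put $e_j=\sum_{i\le j}(v_i-u_i)$. Going from $v$ to $u$ changes $\lambda_j$ by $-(1-\theta)e_j$. Along the straight line between the two rate vectors, the logarithm of (1) has derivative $(1-\theta)\sum_je_j/\lambda_j$. The rates involved lie strictly between $28(1+\theta)$ and $35(1+\theta)$, and $4/28=5/35$, so the sum is negative. Thus $P_\beta(u)<P_\beta(v)$ for all $\beta>0$, and the partial likelihood treats $v$ as the stronger evidence of benefit.

Now suppose that exactly eight failures occur before the landmark. Lemma 1 below shows that $u$ is then the stronger evidence, whatever the baseline hazard.

## 3. Theoretical properties.

The results for the proportional hazards model rest on one inequality.

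**Lemma 1.** *If $u$ is obtained from $v$ by a move at $k$, then (2) holds for every $\tau\in(0,\infty]$ and every $c\in(0,\tau)$.*

The gap that contains the landmark has a left part and a right part. Each is comparable to a whole gap on its own side, so raises across the landmark are counted twice. The lemma needs no smoothness of $\Lambda$ and no bound on $\beta$.

### 3.1. The proportional hazards model.

Define the 62-letter word
$$
\mathbf m=01\,(111000)^5\,(000111)^5 .
$$
Call two words *linked* if they have the form $\mathbf a\mathbf m\mathbf b$ and $\mathbf a'\mathbf m\mathbf b$, where $\mathbf a'$ is any rearrangement of $\mathbf a$ and $\mathbf b$ has at least 155 letters of each kind.

**Theorem 1.** *Let $w$ and $w'$ be linked outcomes.*

(a) *A rank test with $\varphi(w)\ne\varphi(w')$ is uniformly improvable.*

(b) *If $\tau=\infty$, a rank estimator with $\delta(w)>0\ge\delta(w')$ is uniformly improvable.*

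*For any prescribed landmark, the better procedure can be taken to depend only on $(W,K)$.*

Thus an admissible rank test disregards the order of all failures that precede a fixed pattern. No efficient procedure can do this.

**Corollary 1.** *Suppose that $n/N\to\pi\in(0,1)$. For all large $N$ and every $\tau$, the one-sided log-rank test is uniformly improvable. If $\tau=\infty$, so is every rank estimator that has the sign of $U$, including Cox's estimator with its infinite values truncated.*

The next theorem gives the exact price of requiring both invariance and admissibility. For $1\le L\le n$, let $\psi_L$ be the test that rejects when the last $L$ failures are all treated subjects. This is the exceedance test of Rosenbaum (1954).

**Theorem 2.** *Let $\tau=\infty$ and $n/N\to\pi\in(0,1)$.*

(a) *If $\varphi_N$ are admissible rank tests and $\beta_N\log N\to0$, then*
$$
E_{\beta_N}\varphi_N-E_0\varphi_N\to0 .
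$$

(b) *If $\delta_N$ are admissible rank estimators, $\beta_N>0$ and $\beta_N\log N\to0$, then*
$$
\liminf_{N\to\infty}\ \max_{\beta=\pm\beta_N}P_\beta(|\delta_N-\beta|\ge\beta_N)\ge\tfrac12 .
$$

(c) *The test $\psi_L$ is admissible among all tests. For fixed $L$ its size tends to $\pi^L$, and its power tends to one whenever $\beta_N\log N\to\infty$.*

By (a) and (c), the detection boundary of admissible rank tests is $1/\log N$, compared with $N^{-1/2}$ for the log-rank test. In particular, every sequence of rank tests with positive Pitman efficiency is eventually inadmissible. By (b), so is every sequence of rank estimators that is root-$N$ consistent uniformly near zero. This applies equally to Bayes and penalized estimators computed from the partial likelihood.

### 3.2. The nonparanormal model.

Now let $W_j$ be the second-coordinate rank of the observation whose first-coordinate rank is $j$. Let $K$ count the first coordinates below a fixed $c\in\mathbb R$. We test $\rho=0$ against $\rho>0$ with $T(W)=\sum_j\xi_j\xi_{W_j}$. The scores $\xi_j$ depend on $N$ and satisfy
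$$
\xi_{N+1-j}=-\xi_j,\qquad \sum_j\xi_j^2=O(N),\qquad \max_{|j-N/2|\le N^{0.96}}\big|N(\xi_{j+1}-\xi_j)-\kappa\big|\to0 \tag{5}
$$
for some $\kappa>0$.

Spearman's scores $\{j-(N+1)/2\}/N$ and van der Waerden's scores $\Phi^{-1}\{j/(N+1)\}$ satisfy (5). So do the expected normal order statistics. For these, $\sum\xi_j^2\le N$ by Jensen's inequality, and $(N+1)(\xi_{j+1}-\xi_j)=E(\Phi^{-1})'(B)$ with $B\sim\mathrm{Beta}(j+1,N-j+1)$, which gives $\kappa=1/\Phi'(0)$.

**Theorem 3.** *Assume (5). Let $\varphi$ be a rank test that rejects when $T>t_N$ and accepts when $T<t_N$, where $t_N=O(\sqrt N)$. For all large $N$ there is a test depending only on $(W,K)$ which, for every $f_1$ and $f_2$, has the same size as $\varphi$ and strictly greater power at every $\rho\in(0,1)$.*

By Chebyshev's inequality, the condition on $t_N$ holds at every fixed level. The normal scores test is therefore inadmissible in the very model for which it is the locally most powerful rank test.

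### 3.3. Minimaxity.

The last result holds for a general transformation model. Let $\mathcal I$ be an open interval, and let the oracle array $Z\in\mathcal I^{N\times p}$ have a Lebesgue density indexed by $\vartheta$. We observe $X_{ij}=g_j(Z_{ij})$, where $g=(g_1,\dots,g_p)$ consists of unknown increasing bijections of $\mathcal I$. The decision space is compact and metric, and the loss depends on $\vartheta$ and is continuous in the decision. Procedures may be randomized, and $R$ denotes risk.

**Theorem 4.** *For every procedure $\delta$ there are a rank procedure $\delta^*$ and transformations $g^{(1)},g^{(2)},\dots$ such that $R(\vartheta,g^{(l)},\delta)\to R(\vartheta,\delta^*)$ for every $\vartheta$. Consequently*
$$
R(\vartheta,\delta^*)\le\sup_gR(\vartheta,g,\delta)\qquad\text{for every }\vartheta,
$$
*and the minimax risk over rank procedures equals the minimax risk over all procedures.*

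Theorem 4 covers the uncensored Cox model with arbitrary fixed covariates and the nonparanormal model in any dimension. It gives a finite-sample sense in which the ranks do contain all usable information: nothing does better against the least favorable transformation.

## 4. Numerical properties.

The reversal in example (4) can be evaluated exactly. By (1), $P_\beta(u)/P_\beta(v)=\prod_j\lambda_j(v)/\lambda_j(u)$. With the landmark, the ratio is the product of a left factor and a right factor; see (6) in the Appendix. For $\beta>0$ the left factor is at least one, and it tends to one as $\Lambda(c)\to0$. The infimum over $\Lambda$ is therefore the right factor, $\prod_{j\ge8}\lambda_j(v)/\lambda_j(u)$. Neither product depends on the order of $\mathbf b$.

**Table 1.** *Probability of $u$ relative to $v$ in example (4)*

| Hazard ratio $\theta$ | Ranks only | With $K=8$, infimum over $\Lambda$ |
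|---|---|---|
| 1 | 1 | 1 |
| 3/4 | 0.9958 | 1.0041 |
| 1/2 | 0.9902 | 1.0095 |
| 1/4 | 0.9824 | 1.0171 |

Here $U(v)-U(u)=-\sum_je_j/(70-j)\approx0.0148$. A test that rejects for large $U$, with critical value between $U(u)$ and $U(v)$, is thus uniformly improvable with only 35 subjects per arm.

## 5. Discussion.

Reduction to ranks behaves like reduction by invariance in Stein's problem. It preserves the minimax risk and destroys admissibility. The improvements constructed here are small, since they alter a procedure on rare events, and they are consistent with the asymptotic efficiency of rank methods. They show that the partial likelihood omits information that can be used without any knowledge of the baseline hazard.

Our inadmissibility results concern one-sided tests, and estimation under squared error, with one binary covariate in the Cox model. We have not treated nondirectional two-sided tests or censoring with an unknown distribution. In the nonparanormal model we cover the classical linear rank correlation tests, and we do not know whether an analogue of Theorem 2 holds there.

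## Appendix: Technical proofs

**Proof of Lemma 1.** Put $t_1=\Lambda(c)$ and $t_2=\Lambda(\tau)-\Lambda(c)\in(0,\infty]$. For a word $w$ of length $D$, let $\gamma_i=\theta^{w_i}$. On the oracle scale, $P(W=w,K=k)$ is a positive constant times the integral of $\exp\{-\sum_i\gamma_i(z_i-t_1)\}$ over
$$
0<z_1<\dots<z_k<t_1<z_{k+1}<\dots<z_D<t_1+t_2 .
$$
The constant depends on $w$ only through its numbers of zeros and ones, so it is the same for $u$ and $v$.

Introduce the left gaps $G_j=z_{j+1}-z_j$ for $1\le j<k$ and $G_k=t_1-z_k$. Introduce the right gaps $G'_k=z_{k+1}-t_1$ and $G'_j=z_{j+1}-z_j$ for $k<j<D$. With $\Gamma_j=\sum_{i\le j}\gamma_i$ and $\lambda_j=\sum_{j<i\le D}\gamma_i$, the integral is
$$
\int_{\sum G_j<t_1}e^{\sum_{j\le k}\Gamma_jG_j}\,dG\ \times\int_{\sum G'_j<t_2}e^{-\sum_{j\ge k}\lambda_jG'_j}\,dG', \tag{6}
$$
where all gaps are positive.

Move the vector $\gamma$ linearly from its value at $v$ to its value at $u$, and put $e_j=\sum_{i\le j}(v_i-u_i)$. Then $\Gamma_j$ increases and $\lambda_j$ decreases at rate $(1-\theta)e_j$. The logarithm of (6) therefore has derivative
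$$
(1-\theta)\Big\{\sum_{j\le k}e_jEG_j+\sum_{j\ge k}e_jEG'_j\Big\}, \tag{7}
$$
where expectations refer to the normalized integrands. Since $1-\theta$ has the sign of $\beta$, it suffices to show that the expression in braces is positive along the whole path.

We use an exchange argument. Let $p$ be the density of a random vector $Y$, and let $y^{ij}$ be $y$ with coordinates $i$ and $j$ exchanged. Then
$$
E(Y_j-Y_i)=\int_{y_j>y_i}(y_j-y_i)\{p(y)-p(y^{ij})\}\,dy .
$$
As $\Gamma_j$ is increasing and $\lambda_j$ is decreasing in $j$, this gives $EG_i\le EG_j$ and $EG'_i\le EG'_j$ for $i<j$. Next take $Y_j=\lambda_jG'_j$, whose joint density is proportional to $e^{-\sum y_l}I\{\sum y_l/\lambda_l<t_2\}$. For $j>k$ we have $p(y)\ge p(y^{kj})$ whenever $y_k>y_j$. Hence $EG'_j\le(\lambda_k/\lambda_j)EG'_k$.

The positive coefficients in (7) are $e_{k\pm i}=d-i$ for $0\le i<d$. They add up to $q$ in each of the two sums. In the first sum, the negative coefficients have total size at most $q$ and occur at smaller indices than the positive ones. The first sum is therefore nonnegative.

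In the second sum the positive terms contribute at least $qEG'_k$. If $d=1$ there are no other terms. If $d\ge2$, the negative coefficients have total size at most $q-1$ and occur at indices $j>k$ inside $\mathbf x$. Along the path, the rates in $\mathbf x$ add up to at most $h(1+\theta)$, and those in $\mathbf b$ add up to at least $(q-1)h(1+\theta)$. Thus
$$
\lambda_k-\lambda_j<h(1+\theta)\le\lambda_j/(q-1),
$$
and so $(q-1)EG'_j<qEG'_k$. The second sum is strictly positive. $\square$

**Proof of Theorem 1.** Write $w=\mathbf a\mathbf m\mathbf b$ and $w'=\mathbf a'\mathbf m\mathbf b$. We first connect $w$ to $w'$ by a chain of moves with the following properties: each move is a raise or has order three, each move of order three is followed immediately by a raise, and no move changes $\mathbf b$.

The word $\mathbf a'$ is obtained from $\mathbf a$ by raises and lowerings, and a raise is already a move. It is therefore enough to carry out one prescribed lowering in $\mathbf a$ while returning $\mathbf m$ to its initial state.

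Call the ten six-letter blocks of $\mathbf m$ *sites*. Fix a sequence of nine lowerings that leads from $000111$ to $111000$, and give the ten words along it the levels $9,8,\dots,0$. Initially sites $1$ to $5$ have level $0$ and sites $6$ to $10$ have level $9$. For $i=1,\dots,10$ in turn, step $i$ changes site $i$ from level $0$ to level $9$. The same steps make the following lowerings:

- for each $r=1,\dots,45$, site $\lceil r/9\rceil$ drops one level at step $\lceil r/5\rceil+1$;
- for each $r=1,\dots,45$, site $5+\lceil r/9\rceil$ drops one level at step $\lceil r/5\rceil$;
- at step 1, the prescribed lowering is made in $\mathbf a$;
- at every step, the initial pair $01$ of $\mathbf m$ is lowered.

After each step the initial pair is restored by a separate raise.

Since $\lceil r/9\rceil<\lceil r/5\rceil+1$, each of the sites $1$ to $5$ receives its nine lowerings after its own step. At those times it lies to the left of the site being raised. Sites $6,7,8,9,10$ receive their last lowerings at steps $2,4,6,8,9$, respectively. Each of them therefore lies to the right of the site being raised whenever it is lowered, and it has level $0$ when its own step comes. Hence the schedule is feasible and ends at the initial levels.

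Each step makes at most six lowerings on the left and at most five on the right. It is thus a move of order three, with $q=6$, $h=31$ and $(q-1)h=155$. This completes the chain.

(a) By symmetry we may assume that $\varphi(w)>\varphi(w')$. Some move $v\to u$ in the chain then has $\varphi(v)>\varphi(u)$. By Lemma 1, the landmark test improves $\varphi$ uniformly.

(b) Suppose that $\delta$ is not uniformly improvable. By Lemma 1 and (3), every move $v\to u$ satisfies
$$
\delta(v)>0\ \Longrightarrow\ \delta(u)\ge0 . \tag{8}
$$
We claim that every raise $v\to u$ in the chain satisfies
$$
\delta(v)\ge0\ \Longrightarrow\ \delta(u)>0 . \tag{9}
$$
Starting from $\delta(w)>0$, these two implications give $\delta(w')>0$, which is a contradiction.

To prove (9), consider the words that end in $\mathbf b$. In (1) they share the rates $\lambda_j$ belonging to $\mathbf b$, and all their other rates lie between $1+\theta$ and $N(1+\theta)$. The ratio of the probabilities of any two such words is therefore at most $C=N^N$, for every $\beta$. For a raise, (1) also shows that $P_\beta(u)-P_\beta(v)$ has the sign of $\beta$, and that it is at least $(1-\theta)P_\beta(v)/N$ when $\beta>0$.

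Suppose that $\delta(v)\ge0\ge\delta(u)$. Put $\delta_0=\delta(w)>0$, $c_0=(1-e^{-\delta_0/2})/N$ and $\eta=c_0/(2C)$, and define
$$
S=I\{W=u\}-I\{W=v\}-\eta I\{W=w\}.
$$
Then $E_\beta S^2\le12CP_\beta(v)$ and
$$
E_\beta\{S(\beta-\delta)\}\ge\beta\{P_\beta(u)-P_\beta(v)\}+\eta(\delta_0-\beta)P_\beta(w).
$$
For $\beta\le\delta_0/2$, the right side is at least $\eta\delta_0P_\beta(v)/(2C)$. For $\beta>\delta_0/2$, it is at least $\beta(c_0-\eta C)P_\beta(v)\ge\delta_0c_0P_\beta(v)/4$.

Replacing $\delta$ by $\delta+\varepsilon S$ changes the risk by $\varepsilon^2E_\beta S^2-2\varepsilon E_\beta\{S(\beta-\delta)\}$. For a sufficiently small fixed $\varepsilon>0$, this is negative at every $\beta$. That contradicts our supposition on $\delta$ and proves (9). $\square$

**Proof of Corollary 1.** Words of length $N$ are possible outcomes for every $\tau$. For such words,
$$
U(w)=\sum_jw_j(H_j-1),\qquad H_j=\sum_{i\le j}\frac1{N-i+1}\le1+\log N .
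$$
The definition of $U$ gives $U(0^m1^n)\ge mn/N$ and $U(1^n0^m)\le-mn/N$.

Take $\mathbf b=0^{155}1^{155}$ and $\mathbf a=0^{m-186}1^{n-186}$, and let $\mathbf a'$ be the reverse of $\mathbf a$. The linked words $w=\mathbf a\mathbf m\mathbf b$ and $w'=\mathbf a'\mathbf m\mathbf b$ differ from $0^m1^n$ and $1^n0^m$, respectively, in a bounded number of positions. Hence
$$
U(w)\ge mn/N-O(\log N),\qquad U(w')\le-mn/N+O(\log N).
$$
For large $N$ we have $U(w)>|z|\sqrt N$ and $U(w')<-|z|\sqrt N$, and Theorem 1 applies. $\square$

**Proof of Theorem 2.** (a) Let $\theta_N=e^{-\beta_N}$, so that $(\theta_N-1)\log N\to0$. The expected numbers of control and treated oracle lifetimes above $\log N+x$ tend to $(1-\pi)e^{-x}$ and $\pi e^{-x}$. After centering at $\log N$, the two samples therefore converge on every half-line $(x,\infty)$ to independent Poisson processes with proportional intensities. It follows that, for fixed $L$, the last $L$ letters of $W$ converge in law to independent Bernoulli$(\pi)$ variables. The same is true at $\beta=0$.

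Let $A_L$ be the event that these $L$ letters contain the block $\mathbf m\,0^{155}1^{155}$. Two words in $A_L$ with the same last $L$ letters are linked, because $m$ and $n$ are fixed. By Theorem 1(a), $\varphi_N$ is a function of the last $L$ letters on $A_L$. Hence $\limsup|E_{\beta_N}\varphi_N-E_0\varphi_N|$ is at most the probability that $L$ independent Bernoulli$(\pi)$ letters avoid the block. This probability tends to zero as $L\to\infty$.

(b) By Theorem 1(b), $I\{\delta_N>0\}$ takes equal values on linked words. The argument for (a) gives $P_{\beta_N}(\delta_N>0)-P_{-\beta_N}(\delta_N>0)\to0$. Thus $P_{\beta_N}(\delta_N\le0)+P_{-\beta_N}(\delta_N>0)\to1$, which implies the claim.

(c) Let $\varphi$ be a test whose error probabilities nowhere exceed those of $\psi_L$. Fix a baseline $\Lambda_0$ and express both tests in the coordinates $z=\Lambda_0(x)$.

Suppose that $\varphi<1$ on a subset of $\{\psi_L=1\}$ of positive Lebesgue measure. Then there are a rational $a>0$ and a set of $L$ treated subjects with the following property: $\varphi<1$ on a set of positive measure on which these subjects exceed $a$ and all others lie below $a$.

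For $\theta<1$, choose the baseline that equals $z$ for $z\le a$ and $a+(z-a)/\theta$ for $z>a$. Below $a$, the control density is at least $e^{-a}$ and the treated density is at least $\theta e^{-a}$. Above $a$, the treated density is at least $e^{-z}$. So $\varphi$ accepts with probability at least $c_1\theta^{n-L}$, where $c_1>0$ does not depend on $\theta$.

On the other hand, $\psi_L$ accepts only if at least $n-L+1$ treated subjects fail before the last control. Let $Z_{\max}$ be the largest control lifetime on the oracle scale. For every baseline, this event has probability at most
$$
\binom{n}{L-1}E(\theta Z_{\max})^{n-L+1}=O(\theta^{n-L+1}).
$$
Letting $\theta\to0$ gives a contradiction. Hence $\varphi\ge\psi_L$ almost everywhere, and comparison of the sizes at $(0,\Lambda_0)$ forces equality almost everywhere. The two tests have the same power at every $(\beta,\Lambda_0)$. Since $\Lambda_0$ was arbitrary, $\psi_L$ is admissible.

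The limit of the size follows from the proof of (a). If $\beta_N\log N\to\infty$, fix $x>0$. Some control exceeds $\log N+x$ with probability at most $e^{-x}$. The number of treated subjects exceeding this value is binomial with mean at least $nN^{-\theta_N}e^{-x}\to\infty$. The lower limit of the power is therefore at least $1-e^{-x}$, and $x$ is arbitrary. $\square$

**Proof of Theorem 3.** We construct permutations $u,v$ and an index $k$ such that $T(v)>t_N>T(u)$, while $P(W=u,K=k)-P(W=v,K=k)$ is zero at $\rho=0$ and positive at every $\rho>0$. The landmark test then proves the theorem.

*Step 1: the two permutations.* Let $\mathcal B=\{j:|j-(N+1)/2|\le N^{0.9}\}$, $j_0=\max\mathcal B$ and $k=j_0+214$. The *special positions* are $j_0+1,\dots,j_0+428$. The *special values* are a lower group $j_0+1,\dots,j_0+214$ and an upper group obtained by adding $\lfloor N^{0.95}\rfloor$ to these.

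In increasing order, the lower group consists of 201 values of type $\bot$, three of type $\mathsf L$ and ten of type $\mathsf l$. The upper group consists of ten values of type $\mathsf h$, three of type $\mathsf H$ and 201 of type $\top$. On the special positions let
$$
\begin{aligned}
v&=\top^{200}\,(\mathsf{lh})^5\,\bot\,\mathsf{HHH}\ |\ \mathsf{LLL}\,\top\,(\mathsf{lh})^5\,\bot^{200},\\
u&=\top^{200}\,(\mathsf{hl})^5\,\bot\,\mathsf{LLL}\ |\ \mathsf{HHH}\,\top\,(\mathsf{hl})^5\,\bot^{200}.
\end{aligned}
$$
Thus $u$ is obtained from $v$ by reversing ten pairs and exchanging the two central triples. Elsewhere $u=v$, with values to be chosen in Step 4.

*Step 2: reduction to gaps.* Condition on the second oracle coordinates, with order statistics $y_1<\dots<y_N$. Subtract $f_1(c)$ from the first oracle coordinates and divide by $(1-\rho^2)^{1/2}$. They become independent $N(\mu_r,1)$ variables, indexed by second-coordinate rank, with $\mu_r=\{\rho y_r-f_1(c)\}/(1-\rho^2)^{1/2}$.

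Up to a factor that is the same for all permutations, $P(W=w,K=k\mid y)$ equals
$$
\int_{z_1<\dots<z_k<0<z_{k+1}<\dots<z_N}\exp\Big\{\sum_j(\nu_jz_j-z_j^2/2)\Big\}\,dz,\qquad \nu_j=\mu_{w_j}. \tag{10}
$$
At $\rho=0$ this does not depend on $w$. From now on let $\rho>0$, so that $\mu_r$ is strictly increasing.

Define the gaps as in the proof of Lemma 1, with $0$ in place of $t_1$. Move $\nu$ linearly from its value at $v$ to its value at $u$. The logarithm of (10) has derivative
$$
\sum_{j\le k}e_jEG_j+\sum_{j\ge k}e_jEG'_j,\qquad e_j=\sum_{i\le j}(\mu_{v_i}-\mu_{u_i}). \tag{11}
$$
Let $\Delta>0$ be the smallest mean of type $\mathsf H$ minus the largest mean of type $\mathsf L$. Then $e_{k\pm i}\ge(3-i)\Delta$ for $i=0,1,2$. At the first position of each of the ten pairs, $e_j\ge-\Delta$. All other $e_j$ vanish.

*Step 3: comparison of gaps.* Let $j$ be the first position of a left pair, and let $i\in\{k-2,k-1,k\}$. We show that, along the whole path,
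$$
EG_j\le\tfrac87EG_i . \tag{12}
$$
Put
$$
F=\sum_{l=j+1}^{i}(\nu_l-z_l),\qquad F_0=\sum_{l=j_0+1}^{j}(\nu_l-z_l),
$$
and let $p$ be the normalized integrand of (10).

First translate $z_{j+1},\dots,z_i$ together. The derivative of $G_jG_i\,p$ in this direction is $(G_i-G_j+G_jG_iF)p$. The product $G_jG_i$ vanishes at both ends of the permitted range, so integration gives
$$
EG_j-EG_i=E(G_jG_iF). \tag{13}
$$

Next translate $z_{j_0+1},\dots,z_j$ together. This leaves $G_i$ and $F$ unchanged, and the derivative of $G_j\,p$ is $(G_jF_0-1)p$. The function $G_j\,p$ vanishes at the right end of the range and is nonnegative at the left end. Hence
$$
E(G_jG_iF_0I\{F>0\})\le EG_i . \tag{14}
$$

Let $\nu^*=\max_{k-13\le l\le k}\nu_l$ and $s=\nu^*-z_{j+1}$. The sum $F$ has at most 13 terms, each at most $s$. On $\{F>0\}$ we therefore have $s>0$ and $F\le13s$, and every term of $F$ is at least $-12s$.

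One term of $F$ belongs to position $k-3$, which has type $\bot$. Its mean is the smallest among positions $k-13,\dots,k$. For the at most nine indices $l$ with $k-13\le l\le j$, it follows that
$$
\nu_l-z_l\ge\nu_{k-3}-z_{k-3}\ge-12s .
$$
Each of the 200 terms of type $\top$ in $F_0$ is at least $s$. Thus $F_0\ge92s\ge7F$ on $\{F>0\}$. Together with (13) and (14), this proves (12).

By (12), the first sum in (11) is at least $\Delta(6-40/7)\min_{k-2\le i\le k}EG_i>0$. Reversing the order of the positions and changing the signs of $z$ and $\nu$ turns the right side into a configuration of the same form. The second sum is therefore positive as well. Integrating along the path and then over $y$ gives the required strict inequality between the two probabilities.

*Step 4: crossing the critical value.* Summation by parts gives
$$
T(u)-T(v)=\sum_j(\xi_{j+1}-\xi_j)\sum_{i\le j}(\xi_{v_i}-\xi_{u_i}).
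$$
By (5), the difference between any upper and any lower special score is $\{\kappa+o(1)\}N^{-0.05}$. The central triples contribute $1+2+3+2+1=9$ such differences, and the pairs contribute ten with the opposite sign. Hence
$$
T(v)-T(u)=\{\kappa^2+o(1)\}N^{-1.05}, \tag{15}
$$
and this difference does not depend on the values at the other positions.

We place the values in $\mathcal B$ at the positions in $\mathcal B$, and match the remaining nonspecial values to the remaining nonspecial positions. In each of these last two sets the scores add up to $O(1)$. Under a uniform random matching, their contribution to $T$ thus has mean $O(1)$ and variance $O(N)$. Fix a matching whose contribution is $O(\sqrt N)$. The special positions contribute $O(1)$.

Finally, pass from the decreasing to the increasing arrangement on $\mathcal B$ by adjacent transpositions. The contribution of $\mathcal B$ goes from $-\sum_{\mathcal B}\xi_j^2$ to $\sum_{\mathcal B}\xi_j^2$, and this sum has exact order $N^{0.7}$. So $T(v)$ crosses $t_N$. Each step has size $O(N^{-1.1})$, which is of smaller order than (15). At the first arrangement with $T(v)>t_N$, we therefore have $T(u)<t_N$. $\square$

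**Proof of Theorem 4.** After a fixed smooth change of variable, assume that $\mathcal I=(0,1)$. A procedure is a measurable map $\delta$ into the space $\mathcal P$ of probability laws on the decision space. This space is compact in the weak topology; fix a metric for it that is bounded by one.

Apply Lebesgue's differentiation theorem to the distances from $\delta(\cdot)$ to the members of a countable dense subset of $\mathcal P$. It shows that almost every array $x$ is *regular*: the average distance between $\delta(x')$ and $\delta(x)$, over $x'$ in a cube centered at $x$, tends to zero as the cube shrinks.

We use the finite theorem of Ramsey (1930). Given $r$, $s$ and a number of colors, every coloring of the $r$-element subsets of a sufficiently large finite set has an $s$-element subset all of whose $r$-element subsets have the same color.

Fix $l\ge N$ and partition $\mathcal P$ into finitely many cells of diameter at most $1/l$. Choose a large finite subset of $(0,1)$ such that every array of $Np$ distinct points from it is regular. Independent uniform points have this property almost surely.

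Split each $Np$-element subset into $p$ consecutive groups of $N$ points. For each rank array $r$, form the data array with ranks $r$ whose $j$th column uses the $j$th group. Color the subset by the list, over all $r$, of the cells that contain the values of $\delta$ at these arrays.

Ramsey's theorem gives a homogeneous set of $pl$ points. Split it into consecutive groups $B_1,\dots,B_p$ of size $l$. There is then a rank procedure $\delta_l$ such that $\delta(x)$ is within $1/l$ of $\delta_l(x)$ whenever the $j$th column of $x$ consists of distinct points of $B_j$ for every $j$.

Divide $(0,1)$ into $l$ equal intervals. Choose $g_j^{(l)}$ to map the central fraction $1-1/l$ of the $i$th interval affinely onto the interval of radius $\eta_l$ around the $i$th point of $B_j$. For small $\eta_l$ this extends to an increasing bijection of $(0,1)$.

Let $Z$ be uniform on the unit cube. With probability $1-O(1/l)$, all its entries lie in the central parts and no two entries of a column share an interval. Given these intervals, $g^{(l)}(Z)$ is uniform on a cube centered at one of finitely many regular arrays, and that array has the ranks of $Z$. If $\eta_l$ is small enough, the expected distance between $\delta(g^{(l)}(Z))$ and $\delta_l(Z)$ is therefore $O(1/l)$.

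There are finitely many rank arrays, so $\delta_l$ converges along a subsequence to a rank procedure $\delta^*$. Along this subsequence, $\delta\circ g^{(l)}\to\delta^*$ in Lebesgue measure. By absolute continuity, the convergence holds in probability under every $\vartheta$. For each $\vartheta$ the loss is bounded and continuous, so the risks converge. $\square$
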